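\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{exa}[lem]{Example}

\newcommand{\C}{{\mathcal{C}}}
\newcommand{\F}{{\mathcal{F}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\inv}{{\textsf{inv}}}
\newcommand{\wt}{{\textsf{wt}}}
\newcommand{\bangle}{\atopwithdelims \langle \rangle}

\title[$xD$-Stirling numbers and $xD$-Lah numbers via colored forests]{On $xD$-Stirling Numbers and $xD$-Lah Numbers\\ via Colored Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Dyck word $\omega$ in the Weyl algebra can be expanded over $\{(xD)^k\}_{k\ge 0}$ and over $\{xD^kx^{k-1}\}_{k\ge 0}$. Eu, Fu, Liang and Wong proved that, up to sign, the coefficients count two kinds of decompositions of a quasi-threshold graph $G_\omega$ into decreasing forests. We obtain both statements from one double count, without recurrences: apply $\omega$ to $t^{-z}$, and let each vertex of $G_\omega$ choose either a parent or one of $z$ colors. Numbering the choices gives the $q$-analogue for forests, and the same device gives the interpretations by rook placements. It also yields a forest interpretation of the $q$-Lah numbers of every Dyck word.
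\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be the Weyl algebra over $\mathbb{Q}$, with generators $x,D$ and relation $Dx-xD=1$. Expanding $(xD)^n$ over the words $x^kD^k$ produces the Stirling numbers of the second kind. For other words the coefficients count rook placements, by work of Navon \cite{Navon} and Varvak \cite{Varvak}, and also partitions of a graph into independent sets, by work of Engbers, Galvin and Hilyard \cite{EGH}. This paper concerns two companion expansions.

\subsection{The $xD$-Stirling numbers and the $xD$-Lah numbers}
Call a word \emph{balanced}, of \emph{semi-length} $n$, if each of $x$ and $D$ occurs in it $n$ times. It is a \emph{Dyck word} if moreover no prefix contains more $D$'s than $x$'s. Following Eu, Fu, Liang and Wong \cite{EFLW}, define the \emph{$xD$-Stirling numbers of the first kind} ${\omega\brack k}$ and the \emph{$xD$-Lah numbers} ${\omega\bangle k}$ of a balanced word $\omega$ by
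\begin{equation} \label{eq:def}
\omega=\sum_{k=0}^n(-1)^{n-k}{\omega\brack k}(xD)^k
      =\sum_{k=0}^n(-1)^{n-k}{\omega\bangle k}xD^kx^{k-1},
\end{equation}
where $xD^kx^{k-1}$ stands for $1$ when $k=0$. The word $x^nD^n$ gives the classical numbers.

The main result of \cite{EFLW} interprets both families, for a Dyck word $\omega$, by decreasing forests in a graph $G_\omega$ \cite[Theorems 2.2 and 2.6]{EFLW}. It is restated as Theorem \ref{thm:main} below. The original proof is an induction on the factorization $\omega=x\omega'D\omega''$. It uses four recurrences, each established once in $W$ and once for forests. The Lah case needs a reordering formula for $x^mD^n$, a double convolution that merges two families of forests, and an analysis in four cases. We replace all of this by counting a single set of colored forests.

\subsection{$q$-analogues and rook placements}
In the $q$-deformed Weyl algebra over $\mathbb{Q}(q)$, where $Dx-qxD=1$, Eq.\,(\ref{eq:def}) defines ${\omega\brack k}_q$ and ${\omega\bangle k}_q$. The other results designated as main in \cite{EFLW} interpret ${\omega\brack k}_q$ by weighted forests, and both families by weighted rook placements \cite[Theorems 3.1, 4.1 and 4.4]{EFLW}. We prove these too, for the same words and with the same statistics. We also interpret ${\omega\bangle k}_q$ by forests for every Dyck word (Theorem \ref{thm:q-Lah}); models of this type are given in \cite{EFLW} only for $(xD)^n$ and $x^nD^n$.

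For completeness, here is why the expansions exist, both for $q=1$ and in general. With $\theta=xD$ we have
\[
Dx=q\theta+1,\qquad x\theta=q^{-1}(\theta-1)x,\qquad D\theta=(q\theta+1)D.
\]
A non-empty balanced word contains a factor $xD$ or $Dx$. These rules move it to the far left, where it arrives as a polynomial of degree one in $\theta$. Repeating this, we see that a balanced word of semi-length $n$ is a polynomial of degree exactly $n$ in $\theta$. This applies to $(xD)^k$ and $xD^kx^{k-1}$ as well, so both expansions exist. Lemmas \ref{lem:eval} and \ref{lem:q-eval} show that they are unique.

\subsection{Factorization theorems and earlier work}
The ingredients of our proof are known. Applying a word to a monomial is Varvak's method \cite{Varvak}. It is used in \cite[Section 5]{EFLW} to evaluate the coefficients after they have been interpreted, and our Lemmas \ref{lem:eval} and \ref{lem:q-eval} are the formulas found there with $z$ replaced by $-z$. Hallam and Sagan \cite{HS} factored the generating function for increasing spanning forests of any graph, and Hallam, Martin and Sagan \cite{HMS} explained the factorization by letting each vertex choose its parent. This is the closest earlier work: the Stirling half of Theorem \ref{thm:main} can be assembled from their theorem and \cite[Theorem 5.2]{EFLW}, although we have not seen this pointed out.

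Sorting colorings by their color classes is standard for chromatic polynomials, and evaluation at negative integers is in the spirit of Stanley's reciprocity theorem \cite{Stanley}. The extra rows in the proof of Theorem \ref{thm:rook-Lah} are due to Goldman, Joichi and White \cite{GJW} and, with weights, to Garsia and Remmel \cite{GR}. The graphical Stirling and Lah numbers of Gonzales \cite{Gonzales} arise from other expansions and differ from those considered here.

Our contribution is to combine these ideas into one count that gives the Stirling and Lah interpretations together, and to show that it carries the statistics of \cite{EFLW}. None of the cited results is assumed.

Section 2 contains the whole proof of the main theorem. Section 3 adds the weights, and Section 4 treats rook placements.

\section{Decreasing forests for Dyck words}
Let $\C_n$ be the set of Dyck words of semi-length $n$. In $\omega\in\C_n$, read $x$ as an opening parenthesis and $D$ as a closing one, and give the label $i$ to the matched pair containing the $i$th $D$ from the left. Two pairs are either nested or disjoint, and an enclosing pair has the larger label. The graph $G_\omega$ has vertex set $[n]=\{1,\dots,n\}$, two vertices being adjacent when their pairs are nested. This is the quasi-threshold graph defined recursively in \cite{EGH,EFLW}, since passing from $\omega$ to $x\omega D$ adds a dominating vertex and concatenation gives a disjoint union.

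A rooted forest is \emph{decreasing} if every vertex other than a root is smaller than its parent. Let $\F(\omega,k)$ be the set of decreasing spanning forests of $G_\omega$ with $k$ trees. Let $\H(\omega,k)$ be the set of partitions of $G_\omega$ into $k$ decreasing forests, that is, of decreasing spanning forests whose trees are divided into $k$ non-empty unlabeled groups.

For any balanced word, put
\[
h_i=\#\{D\text{'s to the right of the $i$th }D\}-\#\{x\text{'s to the right of the $i$th }D\},
\]
and write $z^{\underline{k}}=z(z-1)\cdots(z-k+1)$.

\begin{lem} \label{lem:eval}
For any balanced word $\omega$ of semi-length $n$ and any positive integer $z$, we have
\[
\sum_{k=0}^n{\omega\brack k}z^k=\prod_{i=1}^n(z+h_i)=\sum_{k=0}^n{\omega\bangle k}z^{\underline{k}}.
\]
\end{lem}

\begin{proof}
Let $x$ and $D$ act on Laurent polynomials in $t$ as multiplication by $t$ and as $d/dt$. Apply $\omega$ to $t^{-z}$, one letter at a time from the right. The $i$th $D$ meets the exponent $-z-h_i$, so $\omega$ multiplies $t^{-z}$ by $(-1)^n\prod_i(z+h_i)$. In particular $(xD)^k$, for which $h_i=0$, multiplies it by $(-1)^kz^k$, and $xD^kx^{k-1}$, for which $h_i=1-i$, multiplies it by $(-1)^kz^{\underline{k}}$. Now apply Eq.\,(\ref{eq:def}) to $t^{-z}$.
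\end{proof}

\begin{thm}{\rm\bf (Eu--Fu--Liang--Wong)} \label{thm:main}
For any $\omega\in\C_n$ and $0\le k\le n$, we have
\[
{\omega\brack k}=|\F(\omega,k)|\qquad\text{and}\qquad{\omega\bangle k}=|\H(\omega,k)|.
\]
\end{thm}

\begin{proof}
Every $x$ to the right of the $i$th $D$ is closed further to the right. So $h_i$ counts the pairs that open before this $D$ and close after it. In other words, the vertex $i$ has exactly $h_i$ larger neighbors.

Let each vertex choose either a larger neighbor as its parent or one of $z$ colors. Labels increase from child to parent, so following parents always leads to a colored vertex, the root. The $\prod_i(z+h_i)$ outcomes are therefore the decreasing spanning forests of $G_\omega$ with a color on each tree.

A forest with $k$ trees can be colored in $z^k$ ways. Alternatively, grouping the trees by color gives a member of some $\H(\omega,k)$, whose $k$ groups can be given distinct colors in $z^{\underline{k}}$ ways. Hence
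\[
\sum_{k=0}^n|\F(\omega,k)|\,z^k=\prod_{i=1}^n(z+h_i)=\sum_{k=0}^n|\H(\omega,k)|\,z^{\underline{k}}
\]
for all positive integers $z$. Since $\{z^k\}$ and $\{z^{\underline{k}}\}$ are bases of $\mathbb{Q}[z]$, comparison with Lemma \ref{lem:eval} proves both statements.
\end{proof}

\begin{exa} \label{exa:main} {\rm
Take $\omega=xxDxxDDD$, the running example of \cite{EFLW}. The edges of $G_\omega$ are $14,23,24,34$, and $(h_1,h_2,h_3,h_4)=(1,2,1,0)$. The number of colored forests is
\[
z(z+1)^2(z+2)=z^4+4z^3+5z^2+2z=z^{\underline{4}}+10z^{\underline{3}}+24z^{\underline{2}}+12z^{\underline{1}}.
\]
Thus, for instance, ${\omega\brack 2}=|\F(\omega,2)|=5$ and ${\omega\bangle 2}=|\H(\omega,2)|=24$.
}
\end{exa}

\section{Weighted forests and $q$-analogues}
For an integer $m$, put $(m)_q=(1-q^{-m})/(q-1)$. Then $(m)_q=q^{-1}+\cdots+q^{-m}$ for $m\ge 0$, and
\begin{equation} \label{eq:add}
(a+b)_q=(a)_q+q^{-a}(b)_q.
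\end{equation}
Write $(z)_q^{\underline{k}}=(z)_q(z-1)_q\cdots(z-k+1)_q$.

\begin{lem} \label{lem:q-eval}
For any balanced word $\omega$ of semi-length $n$ and all integers $z\ge n$, we have
\[
\sum_{k=0}^n{\omega\brack k}_q(z)_q^k=\prod_{i=1}^n(z+h_i)_q=\sum_{k=0}^n{\omega\bangle k}_q(z)_q^{\underline{k}},
\]
and these identities determine the coefficients.
\end{lem}

\begin{proof}
The operators $x:t^m\mapsto t^{m+1}$ and $D:t^m\mapsto\frac{q^m-1}{q-1}t^{m-1}$ satisfy $Dx-qxD=1$, and $Dt^{-m}=-(m)_q\,t^{-m-1}$. So the proof of Lemma \ref{lem:eval} applies with each factor $z+h_i$ replaced by $(z+h_i)_q$. By Eq.\,(\ref{eq:add}) we have $(z-j)_q=q^j\big((z)_q-(j)_q\big)$. Hence $(z)_q^{\underline{k}}$, like $(z)_q^k$, is a polynomial of degree $k$ in $(z)_q$. As $(z)_q$ takes infinitely many values, the coefficients are determined.
\end{proof}

Now let $\omega\in\C_n$ and $z\ge n$. Let each vertex $i$ list its $z+h_i$ options, first its larger neighbors in increasing order and then the colors, and let the $j$th option have \emph{cost} $j$. Summing over all colored forests gives
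\begin{equation} \label{eq:cost}
\sum q^{-\text{total cost}}=\prod_{i=1}^n(z+h_i)_q.
\end{equation}
This remains true if the vertices choose one after another and the order in which a vertex lists the colors depends on the earlier choices.

\subsection{The Stirling case}
The weight in \cite{EFLW} is defined as follows. In the subgraph of $G_\omega$ induced on $[i]$, take the component containing $i$ and delete $i$; call the result $Q_i^*$. For a decreasing spanning forest $\alpha$, let $t_i(\alpha)$ count the components of the restriction of $\alpha$ to $Q_i^*$, and set $\wt(\alpha)=\sum_i t_i(\alpha)$.

\begin{thm} \label{thm:q-Stirling}
For any $\omega\in\C_n$ and $0\le k\le n$, we have
\[
{\omega\brack k}_q=\sum_{\alpha\in\F(\omega,k)}q^{-\wt(\alpha)}.
\]
\end{thm}

\begin{proof}
A pair $u<i$ that is not enclosed by the pair $i$ is disjoint from it and from all pairs inside it. So the vertices of $Q_i^*$ are exactly the smaller neighbors of $i$. Counting components by their roots, we see that $t_i(\alpha)$ is the number of smaller neighbors $v$ of $i$ that have no parent less than $i$. Thus a vertex $v$ contributes $j$ to $\wt(\alpha)$ if its parent is its $j$th option, and contributes $h_v$ if it is a root.

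List the colors in a fixed order. A root $v$ that takes the $j$th color pays $h_v+j$. Hence the colorings of $\alpha\in\F(\omega,k)$ contribute $q^{-\wt(\alpha)}(z)_q^k$ to Eq.\,(\ref{eq:cost}), and Lemma \ref{lem:q-eval} completes the proof.
\end{proof}

\subsection{The Lah case}
Let $\gamma\in\H(\omega,k)$ have underlying forest $\alpha$. Number its groups $1,\dots,k$ in decreasing order of their largest vertices, let $m_j$ be the number of trees in the $j$th group, and define
\[
\wt'(\gamma)=\wt(\alpha)+\sum_{j=1}^k(jm_j-1).
\]

\begin{thm} \label{thm:q-Lah}
For any $\omega\in\C_n$ and $0\le k\le n$, we have
\[
{\omega\bangle k}_q=\sum_{\gamma\in\H(\omega,k)}q^{-\wt'(\gamma)}.
\]
\end{thm}

\begin{proof}
Let the vertices choose in the order $n,\dots,1$. Each lists the colors already used, in order of first use, before the unused ones. Consider the colored forests whose grouping by color is $\gamma$. The largest root $v$ of the $j$th group takes one of the $z-j+1$ unused colors, which gives the factor $q^{-(h_v+j-1)}(z-j+1)_q$. Every other root $v$ of that group pays $h_v+j$, and every non-root pays its contribution to $\wt(\alpha)$. So $\gamma$ contributes $q^{-\wt'(\gamma)}(z)_q^{\underline{k}}$ to Eq.\,(\ref{eq:cost}). Apply Lemma \ref{lem:q-eval}.
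\end{proof}

For $\omega=(xD)^n$ the graph has no edges, and reversing the labels recovers \cite[Theorem 3.5]{EFLW}.

\begin{exa} {\rm
In Example \ref{exa:main}, the forests with the single edge $14$, $23$, $24$, $34$ have weights $4,3,4,4$, so ${\omega\brack 3}_q=q^{-3}+3q^{-4}$. As members of $\H(\omega,3)$ they have $\wt'=7,6,7,7$. The six divisions of the edgeless forest into three groups have $\wt'=8,8,8,9,9,10$. Hence ${\omega\bangle 3}_q=q^{-6}+3q^{-7}+3q^{-8}+2q^{-9}+q^{-10}$.
}
\end{exa}

\section{Rook placements on Ferrers boards}
For a balanced word $\omega$ of semi-length $n$, let $c_i$ be the number of $x$'s to the left of the $i$th $D$, so that $h_i=(n-i)-(n-c_i)=c_i-i$. The \emph{Ferrers board} $B_\omega$ consists of bottom-aligned columns of heights $c_1\le\cdots\le c_n$. In a \emph{rook placement} no two rooks share a row or a column. Call a cell \emph{open} if there is no rook strictly above it in its column or strictly to its left in its row. In particular, the cell of a rook is open.

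We use one observation. On a board with column heights $b_1\le\cdots\le b_n$, where $b_i\ge i$, place $n$ rooks column by column from the left. In column $i$ exactly $b_i-i+1$ cells are \emph{available}, that is, lie in rows not yet used. If the rook takes the $j$th available cell from the top, then the column has exactly $j$ open cells. So open cells play the role of the cost in Section 3.

\subsection{The Stirling case}
Let $\omega\in\C_n$. In a placement of $n$ rooks on $B_\omega$, a rook is \emph{white} if no rook lies both below it and to its right. Let $\R(\omega,k)$ be the set of such placements with $k$ white rooks, and let $\inv(\sigma)$ count the open cells that do not hold a white rook.

\begin{thm} \label{thm:rook-Stirling}
For any $\omega\in\C_n$ and $0\le k\le n$, we have
\[
{\omega\brack k}_q=\sum_{\sigma\in\R(\omega,k)}q^{-\inv(\sigma)}.
\]
\end{thm}

\begin{proof}
Column $i$ has $h_i+1$ available cells. Every row is eventually used, so the rook is white exactly when it takes the lowest of them. The column then contributes $h_i$ to $\inv$, while the other choices contribute $1,\dots,h_i$. Giving each white rook the extra factor $(z)_q$ and using Eq.\,(\ref{eq:add}), we obtain
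\[
\sum_{k=0}^n\ \sum_{\sigma\in\R(\omega,k)}q^{-\inv(\sigma)}(z)_q^k
=\prod_{i=1}^n\big((h_i)_q+q^{-h_i}(z)_q\big)=\prod_{i=1}^n(z+h_i)_q.
\]
Apply Lemma \ref{lem:q-eval}.
\end{proof}

\subsection{The Lah case}
Let $\omega$ be any balanced word beginning with $x$, and let $B^*_\omega$ be $B_\omega$ without its bottom row. Let $\U(\omega,j)$ be the set of placements of $j$ rooks on $B^*_\omega$, and let $\inv'(\sigma)$ count the open cells of $B^*_\omega$.

\begin{thm} \label{thm:rook-Lah}
For any balanced word $\omega$ of semi-length $n$ beginning with $x$, and $0\le k\le n$, we have
\[
{\omega\bangle k}_q=\sum_{\sigma\in\U(\omega,n-k)}q^{-\inv'(\sigma)}.
\]
\end{thm}

\begin{proof}
Attach $z\ge n$ rows of length $n$ below $B^*_\omega$, and count the placements of $n$ rooks on the enlarged board with a factor $q^{-1}$ for each open cell. Column $i$ has $(z+c_i-1)-i+1=z+h_i$ available cells, so the total is $\prod_i(z+h_i)_q$.

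Now fix the part $\sigma\in\U(\omega,n-k)$ of the placement that lies in $B^*_\omega$. It alone determines which cells of $B^*_\omega$ are open. Within the new rows, the columns used by $\sigma$ have no open cells, and the other $k$ columns have in turn $z,z-1,\dots,z-k+1$ available cells. So $\sigma$ contributes $q^{-\inv'(\sigma)}(z)_q^{\underline{k}}$ to the total. Apply Lemma \ref{lem:q-eval}.
\end{proof}

The same proofs, with $(m)_q$ replaced by $m$ and $q$ by $1$, give the unweighted statements.

\begin{cor}
We have ${\omega\brack k}=|\R(\omega,k)|$ for every $\omega\in\C_n$, and ${\omega\bangle k}=|\U(\omega,n-k)|$ for every balanced word $\omega$ of semi-length $n$ beginning with $x$.
\end{cor}

The index $n-k$ agrees with the expansion displayed in \cite[Theorem 4.4]{EFLW}. The index $k$ printed just before that display, and in \cite[Corollary 4.6]{EFLW}, should read $n-k$.

\section{Concluding Remarks}
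The proofs of Theorems \ref{thm:q-Stirling} and \ref{thm:rook-Stirling} give a bijection from $\F(\omega,k)$ to $\R(\omega,k)$ that takes $\wt$ to $\inv$. If the parent of $i$ is its $j$th option, put the rook of column $i$ in the $j$th available cell from the top. If $i$ is a root, put it in the lowest available cell.

The proof of Theorem \ref{thm:main} uses only one property of $G_\omega$, namely that the vertex $i$ has $h_i$ larger neighbors. The theorem therefore holds for every graph on $[n]$ with this property. One example is the indifference graph of \cite[Section 2.2]{EGH}, in which $i<j$ are adjacent when $j\le c_i$.

For $\omega=x^nD^n$, a different weight on $\H(\omega,k)$ is given in \cite[Theorem 3.8]{EFLW}. We have not reproved that supplementary result. Together with Theorem \ref{thm:q-Lah} it shows that the two weights are equidistributed, and a direct bijection would be of interest.

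\end{document}
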